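# The optimal precision of successive cancellation decoding is ½ log(1/δ) bits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hassani and Urbanke showed that a successive cancellation (SC) decoder for polar codes can operate within δ of capacity with $c\log_2(1/\delta)$ bits per message, for some constant $c$. We prove that the optimal constant is $c=1/2$. We construct an explicit $L$-level quantizer, the same for every node, block length and channel, whose rate loss is $O(L^{-2})$. This order is optimal. We also show that on every fixed symmetric channel other than an erasure channel, every symmetric $L$-level SC decoder loses at least $L^{-2-o(1)}$. This includes the binary symmetric channel.

## 1. Introduction

Let $W$ be a binary memoryless symmetric (BMS) channel with capacity $I(W)$ bits. Log-likelihood ratios (LLRs) use natural logarithms. The SC decoder for a polar code of length $N=2^n$ [1] combines LLRs by the operations $a+b$ and
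$$a\boxplus b=2\operatorname{artanh}\big(\tanh(a/2)\tanh(b/2)\big).$$
For an odd function $Q$ with finite range, the decoder $\mathrm{SCD}_Q$ of [2] applies $Q$ to the channel LLRs and to the result of every operation. Let $C(W,Q)$ be the supremum of the rates it achieves with vanishing block error probability. Put
$$\varphi=\tfrac{1+\sqrt5}{2},\qquad \beta^*=\tfrac12\log_2\varphi\approx0.347 .$$

### Previous results

* Hassani and Urbanke [2, Theorem 1] give (i) convergent bounds on $C(W,Q)$ for a three-level quantizer, and (ii) the statement that $c\log_2(1/\delta)$ bits suffice for a gap $\delta$. The constant is unspecified in [2], and the proof of (ii) is deferred to a long version (see also [3]). Their three-level error bound is $2^{-N^\beta}$ for $\beta<\frac12\log_2\frac32$.
* Inan and Telatar [4] showed that the exact three-level exponent is $\beta^*$. For more levels they proved a weak form of polarization, and rate bounds by reduction to the three-level case. Rate thresholds for the related min-sum decoder appear in [5].
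* Reducing a known binary-input channel to $L$ outputs *once* costs $O(L^{-2})$ in mutual information (Kartowsky and Tal [6]). This order is attained by suitable hard channels (Tal [7]). Repeating the reduction at every node, as in Tal and Vardy [8], loses $O(n/L^2)$ over $n$ levels. Used for decoding, this approach needs different tables for every node and channel. Even if it is stopped after $O(\log L)$ levels, the bound is $O(L^{-2}\log L)$.

I know of no earlier determination of the best constant in (ii), and of no earlier matching lower bound for a fixed channel with finitely many outputs.

### New results

**Theorem 1 (optimal order).** There is an absolute constant $C$ such that for every $L\ge3$ there is an explicit odd nondecreasing $Q_L$, with at most $L$ values, satisfying
$$C(W,Q_L)\ge I(W)-C/L^2\qquad\text{for every BMS channel }W .$$
For each $0<\beta<\beta^*$, this rate is attained with block error probability at most $2^{-N^\beta}$ whenever $n\ge A_\beta L^{1/3}$.

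The uniform quantizer of [2], changed only at saturation, achieves the same exponent, and does so at polynomial block length. Let $Q_{\Delta,M}(x)$ be the multiple of $\Delta$ nearest to $x$ (ties away from zero) if $|x|<M-1$, and $\operatorname{sign}(x)M$ otherwise.

**Theorem 2 (uniform quantizer).** Fix $\varepsilon\in(0,1)$ and $0<\beta<\beta^*$. There is $A$ such that for all small $\delta$ some $Q_{\Delta,M}$ with at most $\delta^{-1/2-\varepsilon}$ values has the following property. For every BMS channel $W$ and every $N=2^n\ge\delta^{-A}$, some polar code of length $N$ and rate at least $I(W)-\delta$ has block error probability at most $2^{-N^\beta}$ under $\mathrm{SCD}_{Q_{\Delta,M}}$.

The converse holds for a much larger class. Let $C_L(W)$ be the supremum of the rates achievable by SC decoders that use arbitrary symmetric lookup tables on $L$ symbols. The tables may depend on the node, the channel and the code; Section 6 gives the definition. In particular $C_L(W)\ge C(W,Q)$ whenever $Q$ has at most $L$ values. Call $W$ an *erasure channel* if its LLR lies in $\{0,\pm\infty\}$ almost surely.

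**Theorem 3 (converse).**

(a) If $W$ is not an erasure channel, then $I(W)-C_L(W)\ge L^{-2-o(1)}$ as $L\to\infty$. In particular $C_L(W)<I(W)$ for every $L$.

(b) If the law of the LLR has a nonzero absolutely continuous part, as for the Gaussian channel, then $I(W)-C_L(W)\ge c_W/L^2$ with $c_W>0$.

Part (b) is the familiar one-step quantization bound, in the spirit of [7]. It shows that Theorem 1 is sharp up to the constant. Part (a) needs a different argument, because the channel output itself may be representable without loss.

**Corollary.** On every BMS channel that is not an erasure channel, the least number of bits per message that achieves a gap $\delta$ is $(\frac12+o(1))\log_2(1/\delta)$. On the Gaussian channel, and in the worst case over all BMS channels, it is $\frac12\log_2(1/\delta)+O(1)$.

On erasure channels three levels achieve capacity [2]. So the best constant in part (ii) of the theorem of [2] is now determined for every BMS channel. Part (i) is not affected.

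**Method.** Worst-case rounding errors can double at each level, so we track a Kullback–Leibler divergence instead. Its average is conserved by the polar transform, and rounding increases its *square root* by a summable amount (Section 3). We then show that a message with small cross-entropy is driven to the top quantization level (Sections 4 and 5). For the converse, we find a shallow synthetic channel whose LLR is spread out at very fine scales (Section 6).

## 2. Preliminaries

Write
$$\sigma(x)=\frac1{1+e^{-x}},\qquad \ell(x)=\ln(1+e^{-x}),\qquad v(x)=\sigma(x)\sigma(-x).$$
Let $D(\lambda,x)$ be the divergence $\mathrm{KL}(\mathrm{Ber}(\sigma(\lambda))\,\|\,\mathrm{Ber}(\sigma(x)))$ in nats. Note that $D(-\lambda,-x)=D(\lambda,x)$. In Sections 2–5, $C$ and $c$ denote positive absolute constants unless a dependence is indicated.

Synthetic channels $W^s$ are indexed by words $s$ over $\{-,+\}$. Under the all-zero input, define jointly the exact message $\Lambda_s$, the unrounded message $x_s$, and the rounded message $m_s=Q(x_s)$. For the empty word, $x_\emptyset=\Lambda_\emptyset$ is the channel LLR. With primes denoting an independent copy,
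$$\Lambda_{s+}=\Lambda_s+\Lambda_s',\quad x_{s+}=m_s+m_s',\qquad \Lambda_{s-}=\Lambda_s\boxplus\Lambda_s',\quad x_{s-}=m_s\boxplus m_s'.$$
By symmetry and the union bound, the block error probability is at most the sum of $\Pr(m_s\le0)$ over the information set [1, 2].

Let $S_j$ be the first $j$ letters of a uniformly random infinite word. Put $I_s=I(W^s)$ and $Z_s=\mathbb E\operatorname{sech}(\Lambda_s/2)$. We use the following standard facts from [1]; the lower bound on $Z_{s-}$ is from [9]. The process $I_{S_j}$ is a martingale, $\mathbb E\ell(\Lambda_s)=(1-I_s)\ln2$, and
$$1-Z_s\le I_s\le\sqrt{1-Z_s^2},\qquad Z_{s+}=Z_s^2,\qquad Z_s\sqrt{2-Z_s^2}\le Z_{s-}\le2Z_s-Z_s^2 .$$

The next lemma is a form of the known exponential speed of polarization; see [10]. Define
$$\psi(x)=|\tanh(x/2)|\operatorname{sech}(x/2),\qquad \mathcal G_j=\{Z_{S_j}\le\tfrac12\}.$$

**Lemma 1.** There is an absolute $\rho<1$ such that $\mathbb E\psi(\Lambda_{S_j})\le\rho^j$ and $\mathbb E|1_{\mathcal G_j}-I_{S_j}|\le\rho^j$.

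*Proof.* Let $z=Z_s$. Then
$$1-Z_{s-}\le\frac{(1-z^2)^2}{1+z\sqrt{2-z^2}}\le(1-z)(1-z^2).$$
So one random step multiplies $\sqrt{Z(1-Z)}$, on average, by at most
$$\tfrac12\Big(\sqrt{z(1+z)}+\sqrt{(2-z)(1-z^2)}\Big)\le\sqrt{1-z^2(1-z)/2}.$$
The left side is continuous, is below 1 on $(0,1)$, and equals $1/\sqrt2$ at both endpoints. Let $\rho<1$ be its maximum. Then $\mathbb E\sqrt{Z_{S_j}(1-Z_{S_j})}\le\rho^j/2$.

With $y=\operatorname{sech}(x/2)$ we have $\psi(x)\le\sqrt{2y(1-y)}$, so Jensen's inequality gives the first claim. For the second, $1-I\le Z\le\sqrt{Z(1-Z)}$ if $Z\le\frac12$, and $I\le\sqrt{3Z(1-Z)}$ if $Z>\frac12$. ∎

**Definition.** Let $M=2^k$ with $k\ge4$. An odd nondecreasing $Q$ with finite range is *$M$-admissible* if
$$|Q(x)-x|\le1/M\quad\text{for }|x|<M-1,\qquad Q(x)=M\quad\text{for }x\ge M-1 .$$

Since $M\boxplus M=\ln\cosh M\ge M-\ln2$, an admissible $Q$ satisfies $Q(M\boxplus M)=M$.

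*Remark.* Some such treatment of the top level is necessary. Consider plain rounding with step $\Delta\le1$ and plain clipping at $M$. For $x\ge\Delta$ we have $x-\ln\cosh x>\Delta/2$, so each minus step lowers the largest possible magnitude by at least one level. After $M/\Delta$ consecutive minus steps all messages are zero, and they stay zero. Almost every long word contains such a run, so the achievable rate as $N\to\infty$ is zero.

## 3. The divergence caused by rounding

Let $Q$ be $M$-admissible. Put
$$H_s=\mathbb E\ell(m_s),\qquad \mathcal D_j=\mathbb E D(\Lambda_{S_j},m_{S_j}),\qquad \mathcal D_{-1}=0 .$$

For $y_s\in\{x_s,m_s\}$ we have
$$\mathbb E\ell(y_s)-\mathbb E\ell(\Lambda_s)=\mathbb ED(\Lambda_s,y_s).\tag{1}$$
To see this, let $U$ be a uniform input of $W^s$. By symmetry, the decoders that are given the correct earlier bits compute $(-1)^U\Lambda_s$ and $(-1)^Uy_s$. Both are functions of the output of $W^s$, and the first is the true LLR of $U$. Conditioning on that output gives (1).

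The formula $e^{-(a\boxplus b)}=(e^{-a}+e^{-b})/(1+e^{-a-b})$ gives
$$\ell(a+b)+\ell(a\boxplus b)=\ell(a)+\ell(b).$$
This is the conservation of mismatched information used by Alsan and Telatar [11]. With (1), it yields
$$\mathbb ED(\Lambda_{S_j},x_{S_j})=\mathcal D_{j-1}\qquad(j\ge0).\tag{2}$$

Define $w(x)=|Q(x)-x|\sqrt{v(x)}$ for $|x|<M-1$, and $w(x)=0$ otherwise.

**Lemma 2.** For all $\lambda\in[-\infty,\infty]$ and real $x$, and also for $\lambda=x=\infty$,
$$D(\lambda,Q(x))\le\Big(1+\frac2M\Big)\Big(\sqrt{D(\lambda,x)}+w(x)\Big)^2+e^{-M/2}.$$

*Proof.* Write $D=D(\lambda,x)$. Up to a term independent of $u$,
$$D(\lambda,u)=\sigma(\lambda)\ell(u)+\sigma(-\lambda)\ell(-u).$$
Its first and second derivatives in $u$ are $\sigma(u)-\sigma(\lambda)$ and $v(u)$. By symmetry assume $x\ge0$.

*Case $x<M-1$.* Let $p=\sigma(\lambda)$, $q=\sigma(x)$, $d=|p-q|$ and $h=|Q(x)-x|\le1/M$. Then
$$D=\int_q^p\frac{p-u}{u(1-u)}\,du\ge\frac{d^2}{2(v(x)+d)},$$
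so $d\le2D+\sqrt{2Dv(x)}$. Since $|v'|\le v$, we have $v\le2v(x)$ between $x$ and $Q(x)$. Taylor's formula gives
$$D(\lambda,Q(x))\le D+dh+v(x)h^2\le(1+2/M)D+\sqrt{2D}\,w(x)+w(x)^2 .$$

*Case $x\ge M$.* The divergence increases by at most $\ell(M)\le e^{-M}$.

*Case $M-1\le x<M$.* The function $\ell$ is decreasing and 1-Lipschitz, so the divergence increases by at most $\sigma(-\lambda)$. The Gibbs variational inequality gives
$$\tfrac M2\,\sigma(-\lambda)\le D+\ln\big(1+\sigma(-x)e^{M/2}\big)\le D+e^{1-M/2}.$$
Hence $\sigma(-\lambda)\le2D/M+e^{-M/2}$. ∎

Put $\omega_j=(\mathbb E\,w(x_{S_j})^2)^{1/2}$. Lemma 2, identity (2) and Minkowski's inequality give
$$\sqrt{\mathcal D_j}\le e^{1/M}\big(\sqrt{\mathcal D_{j-1}}+\omega_j\big)+e^{-M/4}.$$
Therefore
$$\sqrt{\mathcal D_j}\le e\sum_{i=0}^{j}\big(\omega_i+e^{-M/4}\big)\qquad(0\le j<M).\tag{3}$$

### The quantizer for Theorem 1

Let $\eta=M^{-3}$ and
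$$\mathcal A=\{(i\eta)^2:0\le i\le M^3\}\ \cup\ \{-4\ln(i\eta):1\le i\le M^3\}\ \cup\ \{i/M:0\le i\le M^2\}.$$
For $0\le x<M-1$, let $Q^*_M(x)$ be the largest element of $\mathcal A$ not exceeding $x$. Put $Q_M^*(x)=M$ for $x\ge M-1$, and extend to an odd function. This quantizer is $M$-admissible and has at most $5M^3$ values.

**Lemma 3.** For $Q=Q_M^*$, every BMS channel and every $j<M$, we have $\mathcal D_j\le CM^{-6}$.

*Proof.* We first show that
$$w(x)^2\le36\,\eta^2\psi(x).\tag{4}$$
For $0\le x\le1$, the first part of $\mathcal A$ gives $x-Q(x)\le2\eta\sqrt x$. Hence $w(x)^2\le\eta^2x$, while $\psi(x)\ge0.4x$.

For $1\le x<M-1$, take $i=\lceil e^{-x/4}/\eta\rceil$ in the second part of $\mathcal A$. This gives $x-Q(x)\le4\ln(1+\eta e^{x/4})\le4\eta e^{x/4}$. Since $v(x)\le e^{-x}$, we get $w(x)^2\le16\eta^2e^{-x/2}$, while $\psi(x)\ge0.46e^{-x/2}$. This proves (4).

Next consider the unit complex number $u(x)=\sqrt{\sigma(x)}+\mathrm i\sqrt{\sigma(-x)}$. We have $\psi(x)=\frac12|\operatorname{Im}u(x)^4|$. The squared Hellinger distance $|u(x)-u(\lambda)|^2$ is at most $D(\lambda,x)$. Hence
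$$\psi(x)\le\psi(\lambda)+2\sqrt{D(\lambda,x)}.$$
With (2), (4) and Lemma 1, this gives
$$\omega_j^2\le36\eta^2\min\big\{1,\ \rho^j+2\sqrt{\mathcal D_{j-1}}\big\}.$$

Insert the first bound into (3). It gives $\sqrt{\mathcal D_j}\le CM\eta=CM^{-2}$ for all $j<M$. The second bound then gives $\omega_j\le C\eta(\rho^{j/2}+1/M)$. Inserting this into (3) yields $\sqrt{\mathcal D_j}\le C\eta$. ∎

For later use, note that for every admissible $Q$ and all $j\ge j_0$,
$$\Pr(\mathcal G_{j_0})\ge I(W)-\rho^{j_0},\qquad \mathbb E\big[H_{S_j}1_{\mathcal G_{j_0}}\big]\le\mathcal D_j+\rho^{j_0}.\tag{5}$$
This follows from Lemma 1, identity (1), the inequality $D\ge0$, and the martingale property of $I_{S_j}$.

## 4. From small cross-entropy to reliable decoding

Section 3 controls only the first $M$ levels. We now treat all later levels, with the same $M$-admissible $Q$. Put
$$a_s=\Pr(m_s<0),\qquad b_s=\Pr(m_s\ne M),\qquad V_s=\max\{b_s,\ a_s^{1/\varphi}\}.$$
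Then
$$a_{s-}\le2a_s,\qquad b_{s-}\le2b_s,\qquad a_{s+}\le2a_sb_s,\qquad b_{s+}\le b_s^2+2a_s.\tag{6}$$
Indeed, a negative output requires a negative input, and $Q(M\boxplus M)=M$. A negative sum requires one negative input and the other different from $M$. A sum below $M$ requires a negative input or two inputs different from $M$.

These inequalities have the shape of the three-level recursion of [2], for which the golden ratio was found in [4]. Using $\varphi^2=\varphi+1$ and $a_s\le b_s$, they give
$$V_{s-}\le2V_s,\qquad V_{s+}\le3V_s^{\varphi},\qquad V_{s+}\le3b_s.\tag{7}$$
The constants do not depend on the number of levels.

**Lemma 4.** Fix $\gamma\in(0,1)$ and $0<\beta<\beta^*$. There are constants $C_\gamma$ and $A=A(\beta,\gamma)$ with the following property. Let $T\le2M$ be a stopping time for $(S_j)$, and let $\mathcal E$ be an event determined by $S_T$. For every $n\ge AM$ there is a polar code of length $N=2^n$ with block error probability at most $2^{-N^\beta}$ under $\mathrm{SCD}_Q$ and rate at least
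$$\Pr(\mathcal E)-C_\gamma\,\mathbb E\big[V_{S_T}^\gamma1_{\mathcal E}\big]-2^{-M}.$$

*Proof.* We use the bootstrapping idea of Arıkan and Telatar [12]. Fix $\beta<\beta'<\beta^*$. Choose $v_0\in(0,\frac12)$, depending only on $\gamma$, such that
$$\theta:=\tfrac12\big(2^\gamma+(3v_0^{\varphi-1})^\gamma\big)<1 .$$
Fix a word $s$ and extend it by random letters. Let $V_j$ be the value of $V$ after $j$ new letters, and let $\tau$ be the first $j\ge0$ with $V_j>v_0$. By (7), $\theta^{-(j\wedge\tau)}V^\gamma_{j\wedge\tau}$ is a nonnegative supermartingale. By the maximal inequality it stays below $v_0^\gamma$ forever, except with probability at most $(V_s/v_0)^\gamma$.

When it does, $\tau=\infty$ and $y_j:=-\log_2V_j\ge1+c_\gamma j$ for all $j$. By (7), a minus step gives $y_{j+1}\ge y_j-1$ and a plus step gives $y_{j+1}\ge\varphi y_j-2$. So for any $\xi>0$ and all $j\ge j_1(\xi,\gamma)$, a minus step multiplies $y_j$ by at least $1-\xi$, and a plus step by at least $(1-\xi)\varphi$.

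Choose $\xi$ with $(1-\xi)\varphi^{1/2-\xi}\ge2^{\beta'}$. By Hoeffding's inequality, steps $j_1+1,\dots,j$ contain at least $(\frac12-\xi)j$ pluses, except with exponentially small probability. Hence
$$\Pr\big(V_j>2^{-2^{\beta'j}}\big)\le(V_s/v_0)^\gamma+C'2^{-\kappa j},$$
where $C'$ and $\kappa>0$ depend only on $\beta'$ and $\gamma$.

Apply this conditionally on $S_T$, with $j=n-T\ge n-2M$. Take as information set the words $s$ of length $n$ with $V_s\le2^{-2^{\beta'(n-2M)}}$, and note that $\Pr(m_s\le0)\le V_s$. If $A$ is large and $n\ge AM$, then $N2^{-2^{\beta'(n-2M)}}\le2^{-N^\beta}$ and $C'2^{-\kappa(n-2M)}\le2^{-M}$. ∎

A small value of $H_s$ does not imply a small value of $V_s$, since the message may be far below $M$. The next lemma connects the two. Recall that $M=2^k$.

**Lemma 5.** Let $u$ be a word of length at most $M$ that has exactly $k+2$ pluses, has $r$ minuses, and ends in a plus. Then for every word $s$,
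$$V_{su}\le2^{r+9}\big(H_s+e^{-M/4}\big).$$

*Proof.* For real $a,b,y$,
$$\max\{\ell(a+b-2y),\ \ell((a\boxplus b)-y)\}\le\ell(a-y)+\ell(b-y).\tag{8}$$
Both inequalities follow by exponentiating; the second uses $e^{-(a\boxplus b)}\le e^{-a}+e^{-b}$.

Also, for real $x$ and $0\le y\le3M/4$,
$$\ell(Q(x)-y)\le(1+2/M)\,\ell(x-y)+e^{-M/4}.\tag{9}$$
There are four cases.

* If $|x|<M-1$, use $|\ell'|\le\ell$ and $e^{1/M}\le1+2/M$.
* If $x\ge M-1$, the left side is at most $e^{-M/4}$.
* If $x\le-M$, then $Q(x)\ge x$.
* If $-M<x\le-M+1$, the increase is at most 1, and $\ell(x-y)\ge M-1$.

Put $G_t(y)=\mathbb E\ell(m_t-y)+e^{-M/4}$. As long as all arguments lie in $[0,3M/4]$, (8) and (9) give
$$\max\{G_{t-}(y),\ G_{t+}(2y)\}\le2(1+2/M)\,G_t(y).$$
Let $h=H_s+e^{-M/4}$. Since $|\ell'|\le\ell$, we have $G_s(3/4)\le e^{3/4}h$.

Let $t$ be the prefix of $su$ that ends just before the $(k+1)$-st plus of $u$. Suppose it contains $r_1$ of the minuses of $u$. Then
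$$G_t(3M/4)\le e^{2+3/4}\,2^{k+r_1}h\le16M2^{r_1}h .$$
If $m_t<M/2$, then $\ell(m_t-3M/4)\ge M/4$. Hence
$$b_{t+}\le2\Pr(m_t<M/2)\le2^{r_1+7}h .$$
Each remaining minus at most doubles $b$. For the final plus, use the last inequality in (7). ∎

## 5. Proofs of Theorems 1 and 2

Write $\mathcal G=\mathcal G_{M/2}$.

### Proof of Theorem 1

Let $M=2^k$ be the largest power of two with $5M^3\le L$, and put $Q_L=Q_M^*$. It suffices to obtain a loss of $CM^{-6}$ for large $k$. Bounded values of $L$ are covered by enlarging $C$ and using any quantizer.

Let
$$q=\lceil2\log_2k\rceil,\qquad B=k+7+q,\qquad J=\lfloor M/(2B)\rfloor .$$
Starting at time $M/2$, cut the random word into $J$ consecutive blocks of length $B$. All of them end by time $M$.

* A block starting at time $j$ is *ready* if $H_{S_j}\le2^{-29}$.
* A block is *lucky* if it consists of a word $u$ as in Lemma 5, with $r=5$, followed by $q$ pluses.

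Suppose a block is ready and lucky. For large $k$, Lemma 5 gives $V\le2^{-14}$ after $u$. For $V\le2^{-14}$ we have $3V^\varphi\le V^{3/2}$. Since $(3/2)^q\ge k$, at the end of the block
$$V\le2^{-14k}=M^{-14}.$$

By (5), Lemma 3 and Markov's inequality, the probability that $\mathcal G$ holds and a given block is not ready is at most $CM^{-6}$. Markov's inequality for the number of such blocks gives
$$\Pr(\mathcal G\text{ holds and fewer than }J/2\text{ blocks are ready})\le2CM^{-6}.$$

Each block is lucky, independently of the past, with probability
$$p=\binom{k+6}{5}2^{-B}\ge c\,k^3/M .$$
Thus $pJ\ge ck^2$. Let $R_i$ count the ready blocks among the first $i$. Readiness is known at the start of a block, so
$$(1-p)^{-R_i}\,1\{\text{none of the first }i\text{ blocks is both ready and lucky}\}$$
is a martingale with mean one. Hence the probability that at least $J/2$ blocks are ready and none of them is lucky is at most
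$$(1-p)^{J/2}\le e^{-ck^2}\le M^{-6}.$$

Let $\mathcal E$ be the event that some block is ready and lucky. Let $T$ be the end of the first such block, or $M$ if there is none. We have shown that $\Pr(\mathcal E)\ge I(W)-CM^{-6}$, and that $V_{S_T}\le M^{-14}$ on $\mathcal E$. Lemma 4 with $\gamma=\frac12$ completes the proof. ∎

### Proof of Theorem 2

Choose a power of two $M=2^k=\Theta(\log(1/\delta))$ with $\rho^{M/2}\le\delta^2$ and $e^{-M/8}\le\delta^2$. Choose a power of two $\Delta$ with
$$\tfrac12\delta^{(1+\varepsilon)/2}<\Delta\le\delta^{(1+\varepsilon)/2}.$$
For small $\delta$, the quantizer $Q_{\Delta,M}$ is $M$-admissible and has at most $2M/\Delta\le\delta^{-1/2-\varepsilon}$ values. Since $w\le\Delta$, (3) and (5) give
$$\mathbb E\big[(H_{S_{M/2}}+e^{-M/4})1_{\mathcal G}\big]\le CM^2\delta^{1+\varepsilon}.$$

After time $M/2$, wait for $k+2$ pluses, and let $r$ be the number of minuses seen meanwhile. This variable is independent of $S_{M/2}$. Put
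$$T=M/2+\min\{M,\ k+2+r\},\qquad\mathcal E=\mathcal G\cap\{k+2+r\le M\}.$$
Hoeffding's inequality gives $\Pr(k+2+r>M)\le e^{-M/8}$. So $\Pr(\mathcal E)\ge I(W)-2\delta^2$.

Take $\gamma=(1+\varepsilon/2)/(1+\varepsilon)$. Since $r$ is a sum of $k+2$ independent geometric variables,
$$\mathbb E2^{\gamma r}=(2-2^\gamma)^{-(k+2)}=M^{O_\varepsilon(1)}.$$
Lemma 5 and Jensen's inequality now give
$$\mathbb E\big[V_{S_T}^\gamma1_{\mathcal E}\big]\le M^{O_\varepsilon(1)}\delta^{1+\varepsilon/2}=o(\delta),$$
uniformly in $W$. Apply Lemma 4. Its requirement $n\ge AM$ has the form $N\ge\delta^{-O(1)}$. ∎

## 6. Proof of the converse

### 6.1 Reduction to one synthetic channel

A *symmetric $L$-level SC decoder* assigns to every node $s$ a set of at most $L$ messages, with an involution written $a\mapsto-a$. Channel outputs are mapped to messages by a map that commutes with the channel symmetry. The operations $\boxplus$ and $+$ are replaced by arbitrary tables satisfying
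$$f_{s-}(-a,b)=f_{s-}(a,-b)=-f_{s-}(a,b),\qquad f_{s+}(-a,-b)=-f_{s+}(a,b).$$
As usual, the first argument of $f_{s+}$ is negated when the corresponding decoded partial sum is 1. Each information bit is decided from its final message, possibly with independent randomness. This class defines $C_L(W)$.

**Lemma 6.** Suppose that the law of $\Lambda_s$ dominates a measure $\nu$ on $[-B,B]$ of mass $\mu>0$. Suppose also that $\nu(J)\le\mu/(2L)$ for every interval $J$ of length at most $h$. Then
$$I(W)-C_L(W)\ge2^{-|s|}\,\mu\,v(B)^2h^2/8 .$$

*Proof.* Let $j=|s|$. Consider a code of length $2^n$, $n\ge j$, with uniform information bits and block error probability $P_e$. Give the decoder the correct earlier bits.

Fix a word $t$ of length $j$. By induction using the symmetry of the tables, the $2^{n-j}$ messages at node $t$ have the form $(-1)^{c_i}\xi_i$. Here $(c_i)$ is the subcodeword at $t$, and the $\xi_i$ are i.i.d. and independent of the data. So this subcodeword is observed through a memoryless symmetric channel $\widetilde W_t$. That channel is $W^t$ followed by a map with at most $L$ values.

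The $K_t$ information bits below $t$ are decoded from these messages alone, with error probability at most $P_e$. Fano's inequality gives $(1-P_e)K_t\le1+2^{n-j}I(\widetilde W_t)$. Sum over $t$, using $I(\widetilde W_t)\le I_t$ for $t\ne s$. The rate $R$ then satisfies
$$(1-P_e)R\le2^{j-n}+I(W)-2^{-j}\big(I_s-I(\widetilde W_s)\big).\tag{10}$$

Let $\pi$ be the posterior probability of input 0 given the output of $W^s$, under a uniform input. Let $\tilde\pi$ be the posterior given the message; it takes values in a set $F$ with $|F|\le L$. The difference $I_s-I(\widetilde W_s)$ is the expected divergence between these two posteriors. Apply Pinsker's inequality and then restrict to input 0:
$$I_s-I(\widetilde W_s)\ge2\,\mathbb E(\pi-\tilde\pi)^2\ge\mathbb E\operatorname{dist}(\sigma(\Lambda_s),F)^2 .$$

On $[-B,B]$ we have $\sigma'\ge v(B)$. So the points $x\in[-B,B]$ with $\operatorname{dist}(\sigma(x),F)<v(B)h/2$ lie in at most $L$ intervals of length at most $h$. These carry $\nu$-mass at most $\mu/2$. The last expectation is therefore at least $\mu v(B)^2h^2/8$, whatever the tables are. Let $n\to\infty$ and $P_e\to0$ in (10). ∎

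**Proof of Theorem 3(b).** The law of the channel LLR dominates a nonzero measure with bounded support and density at most 1. Apply Lemma 6 with the empty word and $h=\mu/(2L)$. ∎

### 6.2 A shallow synthetic channel with a finely spread LLR

In this subsection, constants may depend on $W$ and $\varepsilon$, and $T$ is a large real parameter. We use two classical inequalities [13].

* *Berry–Esseen.* A standardized sum of $n$ i.i.d. copies of $\xi$ is within $C\,\mathbb E|\xi-\mathbb E\xi|^3/(\sqrt n\,(\operatorname{Var}\xi)^{3/2})$ of the standard normal law in Kolmogorov distance.
* *Esseen's concentration inequality.* If $\nu$ is a finite measure on $\mathbb R$ and $J$ is an interval of length at most $1/T$, then $\nu(J)\le\frac CT\int_{-T}^T|\hat\nu(t)|\,dt$.

**Proposition 7.** Suppose $W$ is not an erasure channel, and let $\varepsilon>0$. There is $A$ such that for all large $T$ some word $s$ satisfies

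1. $2^{|s|}\le AT^\varepsilon$;
2. $\Pr(|\Lambda_s|\le1)\ge\frac12$;
3. $\Pr(\Lambda_s\in J)\le(\ln T)^A/T$ for every real interval $J$ of length at most $1/T$.

*Proof.* We first make the LLR nearly Gaussian at a coarse scale. We then use one nonlinear step to destroy any lattice structure at finer scales, and finally smooth by addition.

**Step 1: a nearly Gaussian LLR.** Let $\tau=\tanh(\Lambda_\emptyset/2)$, $\mu_2=\mathbb E\tau^2$ and $\mu_3=\mathbb E|\tau|^3$. Channel symmetry gives $\mathbb E\tau=\mu_2$. Since $\Pr(0<|\tau|<1)>0$, we have $0<\mu_3<\mu_2<1$.

Choose powers of two $R$ and $n_1$ with
$$T^{\varepsilon/2}<\mu_2^{-R}\le T^\varepsilon,\qquad \tfrac12(\ln T)^{-2}<n_1\mu_2^R\le(\ln T)^{-2}.$$
Then $\chi:=(\mu_3/\mu_2)^R\le T^{-2\alpha}$ for a constant $\alpha>0$.

Apply $\log_2R$ minus steps and then $\log_2n_1$ plus steps. The resulting LLR is
$$X=\sum_{i=1}^{n_1}2\operatorname{artanh}\tau_i,$$
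where the $\tau_i$ are independent, each a product of $R$ independent copies of $\tau$. Thus $\mathbb E\tau_i=\mathbb E\tau_i^2=\mu_2^R$ and $\mathbb E|\tau_i|^3=\mu_3^R$.

The sum $2\sum\tau_i$ has standard deviation $\zeta\asymp1/\ln T$ and mean $\bar x=O(\zeta^2)$. Its Berry–Esseen error is $O(\chi/\zeta)$. By Markov's inequality, $\sum|\tau_i|^3\le\zeta\sqrt\chi$ except with probability $O(\sqrt\chi)$. On that event all $|\tau_i|\le\frac12$, and
$$\Big|X-2\sum\tau_i\Big|\le\sum|\tau_i|^3\le\zeta\sqrt\chi .$$
So $(X-\bar x)/\zeta$ is within $O(T^{-\alpha})$ of the standard normal law in Kolmogorov distance. If $\Phi$ is the normal distribution function, the quantile function $q$ of $X$ therefore satisfies
$$q(u)=\bar x+\zeta\big(\Phi^{-1}(u)+O(T^{-\alpha})\big)\qquad\text{uniformly for }0.1\le u\le0.9 .\tag{11}$$

**Step 2: a uniform bound on the Fourier transform.** Fix an odd integer $K\ge2/\alpha$ and a power of two $P\ge K$. Apply $\log_2P$ further plus steps and one minus step. The LLR becomes
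$$Y=(X_1+\dots+X_P)\boxplus(X_1'+\dots+X_P'),$$
with independent copies of $X$. Set $e^{\mathrm itY}=0$ when $Y=\infty$, and let $g(t)=\mathbb Ee^{\mathrm itY}$. We claim that there is a constant $c>0$ with
$$|g(t)|\le1-c\qquad\text{for }\zeta^{-K-2}\le|t|\le T .\tag{12}$$

It suffices to treat $t>0$. Put $d=c_0(t\zeta^{K+1})^{-1/K}$, where the constant $c_0>0$ is chosen below. Then
$$c_0T^{-\alpha/2}\le d\le c_0\zeta^{1/K}.$$
So $d\to0$ and $dT^{\alpha}\to\infty$, uniformly in $t$.

Let $U_i,U_i'$ for $1\le i\le P$ be independent and uniform on $[0,1]$. For $z\in\{0,1\}^K$ define
$$\Sigma_z=\sum_{i\le K}q\big((U_i+z_id)\bmod1\big)+\sum_{K<i\le P}q(U_i),\qquad \Sigma'=\sum_{i\le P}q(U_i'),\qquad Y_z=\Sigma_z\boxplus\Sigma'.$$
Each $Y_z$ has exactly the law of $Y$.

Let $\mathcal E$ be the event that all $U_i\in[\frac14,\frac34]$ and all $U_i'\in[0.7,0.8]$. Its probability is the constant $20^{-P}$. On $\mathcal E$, (11) gives
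$$\Sigma_z=O(\zeta),\qquad\Sigma'\asymp\zeta,\qquad d_i:=q(U_i+d)-q(U_i)\in[2\zeta d,\,5\zeta d].$$

The function $f(x,y)=x\boxplus y$ is analytic near the origin, with $f(x,0)=0$ and $\partial_yf(x,0)=\tanh(x/2)$. All odd Taylor coefficients of $\tanh$ are nonzero. Hence
$$\partial_x^Kf(x,y)=y\,(\kappa_K+o(1))\quad\text{as }(x,y)\to(0,0),\qquad\text{with }\kappa_K\ne0 .$$
On $\mathcal E$, consider the $K$-fold difference
$$\Gamma=\sum_z(-1)^{K-|z|}Y_z=\int_0^{d_1}\!\!\cdots\!\int_0^{d_K}\partial_x^Kf(\Sigma_0+u_1+\dots+u_K,\ \Sigma')\,du ,$$
where $|z|=\sum z_i$. It satisfies $|\Gamma|\asymp\zeta^{K+1}d^K=c_0^K/t$, with implied constants independent of $c_0$. Fix $c_0$ small enough that $c_1\le|t\Gamma|\le1$ on $\mathcal E$, for a constant $c_1>0$.

Let $\vartheta$ be an argument of $g(t)$. The signs in $\Gamma$ sum to zero, so $e^{\mathrm it\Gamma}$ is a product of the unit complex numbers $(e^{\mathrm itY_z}e^{-\mathrm i\vartheta})^{\pm1}$. Thus on $\mathcal E$,
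$$c_1/2\le|e^{\mathrm it\Gamma}-1|\le\sum_z|e^{\mathrm itY_z}-e^{\mathrm i\vartheta}| .$$
Also $\mathbb E|e^{\mathrm itY_z}-e^{\mathrm i\vartheta}|^2\le2(1-|g(t)|)$ for each $z$. Taking expectations gives
$$20^{-P}c_1/2\le2^K\sqrt{2(1-|g(t)|)},$$
which proves (12).

**Step 3: smoothing.** Choose a power of two $n_2=O(\ln T)$ with $(1-c)^{n_2}\le1/T$. Apply $\log_2n_2$ more plus steps, and call the whole word $s$. The restriction of the law of $\Lambda_s$ to $\mathbb R$ has Fourier transform $g^{n_2}$. By (12) and Esseen's inequality,
$$\Pr(\Lambda_s\in J)\le C(\zeta^{-K-2}+1)/T .$$
This gives property 3.

Property 1 holds because $2^{|s|}=2PRn_1n_2$, with $R,n_2=O(\ln T)$ and $n_1\le T^\varepsilon/(\ln T)^2$.

For property 2, let $h_2$ be the binary entropy function. We have $u^2/2\le1-h_2(\frac{1-u}2)\le u^2$ for $|u|\le1$. So the capacity of a BMS channel with LLR $\Lambda$ lies between $\frac12\mathbb E\tanh^2(\Lambda/2)$ and $\mathbb E\tanh^2(\Lambda/2)$. After the initial minus steps the capacity is thus at most $\mu_2^R$. A plus step at most doubles capacity, and a minus step does not increase it. Hence
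$$\mathbb E\tanh^2(\Lambda_s/2)\le2I_s\le2n_2Pn_1\mu_2^R=O(1/\ln T),$$
and Markov's inequality gives property 2. ∎

**Proof of Theorem 3(a).** Apply Proposition 7 with $T=L^{1+\varepsilon}$. Let $\nu$ be the law of $\Lambda_s$ restricted to $[-1,1]$. Its mass is at least $\frac12$. For large $L$, every interval of length at most $1/T$ has $\nu$-mass at most $1/(4L)$. Lemma 6 gives
$$I(W)-C_L(W)\ge c\,T^{-2-\varepsilon}=c\,L^{-(1+\varepsilon)(2+\varepsilon)} .$$
Since $\varepsilon>0$ is arbitrary, the asymptotic bound follows. Since $C_L(W)$ is nondecreasing in $L$, the gap is positive for every $L$. ∎
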